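\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{col}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bA}{\mathbb A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Regularity for the full Navier--Stokes system]
{Regularity of large solutions of the full compressible Navier--Stokes equations with H\"older density and bounded Mach number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
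We consider large solutions of the Navier--Stokes--Fourier system for an ideal gas in $\R^3$, with arbitrary physical viscosities. Suppose that the density stays bounded below and bounded in $C^\alpha$ for some $\alpha>0$, and that the Mach number stays below some constant, however large. Nothing is assumed about the size of the velocity or of the temperature. We prove two results.
(1) The solution does not blow up.
(2) Its velocity and temperature are bounded uniformly in time.
The proof treats the temperature as an approximate positive solution of an elliptic equation in double divergence form, and applies the Fabes--Stroock inequality at an extremal scale.
\end{abstract}

\maketitle

\section{Introduction}

A viscous, heat-conducting ideal gas filling $\R^3$ obeys the system
\begin{equation}\label{cns}
\left\{\begin{aligned}
&\pa_t\rho+\dv(\rho u)=0,\\
&\pa_t(\rho u)+\dv(\rho u\otimes u)+\na P=\dv\bS,\\
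&c_v\big(\pa_t(\rho\theta)+\dv(\rho\theta u)\big)+P\dv u=\kappa\Delta\theta+\bS:\na u,\\
&(\rho,u,\theta)\to(1,0,1)\quad\text{as }|x|\to\infty .
\end{aligned}\right.
\end{equation}
Here $\rho$, $u$, $\theta$ are the density, velocity and temperature, $P=\rho\theta$, and
$\bS=\mu(\na u+\na u^{T})+\lambda(\dv u)I$. The coefficients are constants with
\[
c_v,\ \kappa,\ \mu>0,\qquad 2\mu+3\lambda\ge0 .
\]
By a \emph{smooth solution on $[0,T)$} we mean one with $\rho,\theta>0$ and $(\rho-1,u,\theta-1)\in C([0,T);H^k)$ for every $k$.

Solutions close to equilibrium are global \cite{MN}. For large solutions, He, Huang and Wang \cite{HHW} obtained the optimal decay rate and a stability theorem. They assume that the solution is global and smooth, that its density is bounded in $C^\alpha$, and that its temperature is bounded, uniformly in time. This leaves two questions.

\smallskip
(i) Can the temperature or the velocity blow up while the density stays regular?

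(ii) If not, are they bounded uniformly in time?
\smallskip

Question (i) asks whether a gas can develop a singularity of the kind sought for incompressible fluids. The implosions of Merle, Rapha\"el, Rodnianski and Szeftel \cite{MRRS}, recently extended to \eqref{cns} by Gu and Huang \cite{GH}, are of another kind, since their density becomes infinite.

Following a suggestion of Nash \cite{Nash}, Sun, Wang and Zhang \cite{SWZ} and Wen and Zhu \cite{WZ} showed that bounds on the density and the temperature prevent blow-up, under restrictions on $\lambda/\mu$. Huang and Li \cite{HL} replaced the temperature bound by a Serrin condition on $u$. Feireisl, Wen and Zhu \cite{FWZ} proved, for all physical viscosities, that a solution continues past a finite time $T$ if
\begin{equation}\label{fwz}
\rho\in L^\infty(0,T;L^\infty),\qquad \theta-1\in L^s(0,T;L^m),\qquad \frac2s+\frac3m\le2,\quad m>\frac32 .
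\end{equation}
Each of these criteria assumes a bound on a critical or subcritical norm of $u$ or $\theta$. Wen and Zhu \cite{WZ} asked whether a bound on the density alone suffices.

We answer (i) and (ii) for flows whose Mach number, a constant multiple of $|u|/\sqrt\theta$, is bounded. This condition does not limit the size of $u$ or $\theta$. For instance, it is compatible with a collapse
\begin{equation}\label{ss}
\rho\approx\text{const},\qquad u\approx s^{b-1}U(x/s^{b}),\qquad \theta\approx s^{2b-2}\Xi(x/s^{b}),\qquad s=T-t,
\end{equation}
with $|U|^2\le C\Xi$. The energy bound allows every $b\in[2/5,1/2]$. For $b<1/2$ the local Reynolds number tends to infinity, so the nonlinear terms cannot be absorbed by the dissipation.

Let us explain the strategy. With $\nu=2\mu+\lambda$, the first two equations give
\begin{equation}\label{dd}
\pa_i\pa_j\big(\rho u_iu_j+P\delta_{ij}\big)=\pa_t^2\rho+\nu\Delta\dv u .
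\end{equation}
At bounded Mach number, the matrix on the left is $\theta$ times a uniformly elliptic matrix. If the density were constant, the right-hand side would vanish, and a theorem of Fabes and Stroock \cite{FS} would improve $\theta\in L^1$ to $\theta\in L^{p_0}$ with $p_0>3/2$. In three dimensions this gain is just what is needed, twice over. The exponent $3/2$ is critical for the temperature, and the convective energy flux has size $\theta^{3/2}$. Positivity in \eqref{dd} has been used before: Seregin and \v Sver\'ak \cite{SS} proved regularity for incompressible flows with pressure bounded below, and Serre \cite{Serre} obtained gains of integrability for positive divergence-free tensors.

The difficulty is the acoustic term $\pa_t^2\rho$. For a H\"older density it is small only after averaging in time, and only over a limited range of scales. Averaging in time is harmless only if the energy flux is under control, and controlling the flux requires the very integrability that we want to prove. We break this circle by choosing a time, a scale $r$ and a temperature level that nearly maximize a weighted weak $L^p$ norm. Maximality controls all smaller scales, hence the flux, so the hot region persists for a short time. That time is long enough to apply the Fabes--Stroock inequality between the scales $r$ and $r^{1-\gamma}$. The result contradicts maximality if $r$ is small.

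Throughout, $C$ and $c$ are positive constants depending only on the coefficients, the initial data and the numbers $\alpha,M$ below. They never depend on $T$. We write $a\lesssim b$ for $a\le Cb$, $\|\cdot\|_m$ for the $L^m(\R^3)$ norm, $f_A$ for the mean of $f$ over a set $A$, and $\dot f=\pa_tf+u\cdot\na f$.

\begin{thm}\label{main}
Let $0<T\le\infty$, $\alpha\in(0,1)$ and $M\ge1$. Let $(\rho,u,\theta)$ be a smooth solution of \eqref{cns} on $[0,T)$ such that, for all $t<T$,
\begin{gather}
\rho\ge M^{-1},\qquad \|\rho(t)\|_{C^\alpha(\R^3)}\le M,\label{H1}\\
|u|^2\le M(1+\theta).\label{H2}
\end{gather}
Then the following hold.
\begin{enumerate}
\item (No blow-up) If $T<\infty$, the solution extends smoothly beyond $T$.
\item (Uniform-in-time bounds) With $C$ independent of $T$,
\[
\sup_{0\le t<T}\big(\|u(t)\|_{H^1\cap L^\infty}+\|\theta(t)-1\|_{H^1\cap L^\infty}\big)\le C .
\]
\end{enumerate}
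\end{thm}

\begin{rmk}
At a first singular time, therefore, one of three things happens: the density approaches zero, or all its H\"older norms become unbounded, or the Mach number becomes unbounded. No smallness of $M$ is required, and no bound on the blow-up rate. In particular a collapse \eqref{ss} obeying \eqref{H1} and \eqref{H2} is impossible for every $b$.
\end{rmk}

\begin{rmk}
The theorem is conditional, and it does not settle the question of Wen and Zhu. We have not been able to remove \eqref{H2}, which provides both the ellipticity in \eqref{dd} and the control of the flux of kinetic energy. We also do not know whether uniform continuity of $\rho$ can replace the H\"older bound.
\end{rmk}

Under \eqref{H1} and \eqref{H2}, two assumptions of \cite{HHW}, global existence and the temperature bound, become conclusions. With the coefficients used there we obtain the long-time behavior.

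\begin{col}\label{decay}
Let $c_v=\kappa=1$ and $\mu>\lambda/2$. Suppose that a smooth solution satisfies \eqref{H1} and \eqref{H2} on its maximal interval of existence, and that $(\rho_0-1,u_0,\theta_0-1)\in L^1$. Then it is global, its temperature stays between two positive constants, and
\begin{equation}\label{rate}
\|(\rho-1,u,\theta-1)(t)\|_{H^1}\le C(1+t)^{-3/4}.
\end{equation}
\end{col}

\section{Non-concentration of the energy}

From now on $(\rho,u,\theta)$ satisfies the hypotheses of Theorem \ref{main}. This section contains the main step of the proof: the scale-invariant local energy is small at small scales.

\begin{prop}\label{key}
We have
\[
\lim_{r\to0}\ \sup_{0\le t<T}\ \sup_{x\in\R^3}\ \frac1r\int_{B_r(x)}\big(\theta+|u|^2\big)\,dy=0 .
\]
\end{prop}

We first collect the tools, and then carry out the argument at the extremal scale.

\subsection{Preliminary estimates}

\subsubsection{The basic energy bound}
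The usual entropy identity states that
\[
\int\Big(\frac12\rho|u|^2+\rho\ln\rho-\rho+1+c_v\rho(\theta-\ln\theta-1)\Big)dx
\]
decreases at the rate $\int(\theta^{-1}\bS:\na u+\kappa\theta^{-2}|\na\theta|^2)\,dx\ge0$. With \eqref{H1} it gives
\begin{equation}\label{basic}
\|\rho-1\|_2+\|u\|_2+\int_{\{\theta\le2\}}(\theta-1)^2dx+\int_{\{\theta>2\}}\theta\,dx\le C .
\end{equation}

The density is also H\"older continuous in time. Indeed, let $\rho^\ell$ be its mollification at scale $\ell$. Then $|\rho-\rho^\ell|\lesssim\ell^\alpha$ and $|\pa_t\rho^\ell|\lesssim\ell^{-5/2}\|\rho u\|_2$. The choice $\ell=|t-s|^{2/7}$ yields
\begin{equation}\label{holder}
|\rho(x,t)-\rho(y,s)|\lesssim(|x-y|+|t-s|)^\beta,\qquad \beta=2\alpha/7 .
\end{equation}

\subsubsection{A reverse H\"older inequality}
We use the following theorem of Fabes and Stroock \cite{FS}, which is equivalent to an $L^{p_0}$ bound for the Green function. For each $K\ge1$ there are $p_0>3/2$ and $C_0$, depending only on $K$, with this property. If $a$ is a smooth symmetric matrix field on $\overline{B_2}\subset\R^3$ with $I\le a\le KI$, and
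\[
a:\na^2\zeta=-f\ \text{ in }B_2,\qquad \zeta=0\ \text{ on }\pa B_2,
\]
then $\|\zeta\|_{L^\infty}\le C_0\|f\|_{L^{p_0'}}$, where $p_0'=p_0/(p_0-1)$. The next lemma is their inequality for adjoint solutions, with a source term added.

\begin{lem}\label{RH}
Let $\vartheta>0$ and a symmetric matrix field $\bA$ be smooth on $\overline{B_{2L}}$, with $\vartheta I\le\bA\le K\vartheta I$. Then
\[
\big((\vartheta^{p_0})_{B_L}\big)^{1/p_0}\le C(K)\Big(\vartheta_{B_{2L}}+L^2\sup_{B_{2L}}|\pa_i\pa_j\bA_{ij}|\Big).
\]
\end{lem}

\begin{proof}
By scaling take $L=1$. Let $a=\bA/\vartheta$, and let $0\le f\in C_c^\infty(B_1)$ have norm $1$ in $L^{p_0'}$. The corresponding $\zeta$ satisfies $0\le\zeta\le C_0$. The function $y=(C_0+1)(2-|x|^2)-\zeta$ satisfies
\[
a:\na^2y\ge f-C,\qquad y\ge1\ \text{ on }B_1,\qquad y\le0\ \text{ for }|x|^2\ge2 .
\]
Let $g$ be smooth and convex, with $g=0$ on $(-\infty,0]$ and $g'=1$ on $[1,\infty)$. Then $g(y)$ is bounded by $C$ and compactly supported in $B_2$, and
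$a:\na^2g(y)\ge g'(y)(f-C)\ge f-C$. Multiplying by $\vartheta$ and integrating by parts,
\[
\int\vartheta f\le C\int_{B_2}\vartheta+\int g(y)\,\pa_i\pa_j\bA_{ij}.
\]
Now take the supremum over $f$.
\end{proof}

We take $K=2M^3$, let $p_0$ be the corresponding exponent, and fix
\begin{equation}\label{exps}
\frac32<q<p<\min\{p_0,2\},\qquad \delta=1-\frac3{2q},\qquad
\gamma=\frac{\beta}{8+16/\delta},\qquad \sigma=\min\{\gamma,\,p-q\}.
\end{equation}

\subsubsection{Weighted estimates at a given temperature level}
In the next two lemmas $\Lambda\ge1$ is a constant, $\Theta=\Lambda+\theta$, and $w=w(x)$ is an integrable Lipschitz function with
\begin{equation}\label{weight}
0<w\le1,\qquad |\na w|\le\Lambda^{1/2}w .
\end{equation}
Note that $|u|\lesssim\Theta^{1/2}$, $P\lesssim\Theta$ and $|\na w|\le\Theta^{1/2}w$.

\begin{lem}\label{diss}
There is $C_1$, independent of $\Lambda$ and $w$, such that for every compact interval $J\subset[0,T)$,
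\[
\int_J\!\int w\big(\Theta^{q-3}|\na\theta|^2+\Theta^{q-2}|\na u|^2\big)
\le C_1\Big(\int_J\!\int w\Theta^q+\sup_J\int w\Theta^{q-1}\Big).
\]
\end{lem}

\begin{proof}
Denote the two terms on the left by $X,Y$ and the two terms on the right by $Z,B$, in this order. Testing the temperature equation with $w\Theta^{q-2}$ gives
\begin{multline*}
\frac{c_v}{q-1}\Big(\frac d{dt}\int w\rho\Theta^{q-1}-\int\rho\Theta^{q-1}u\cdot\na w\Big)
=\kappa(2-q)\int w\Theta^{q-3}|\na\theta|^2\\
-\kappa\int\Theta^{q-2}\na\theta\cdot\na w+\int w\Theta^{q-2}(\bS:\na u-P\dv u).
\end{multline*}
Since $q<2$ and $\bS:\na u\ge0$, we get $X\lesssim B+Z+\sqrt{XZ}+\sqrt{YZ}$. Hence
\begin{equation}\label{Xest}
X\lesssim B+Z+\sqrt{YZ}.
\end{equation}
Next, the momentum and temperature equations give
\begin{multline*}
\frac12\frac d{dt}\int w\rho\Theta^{q-2}|u|^2
=\frac12\int\rho\Theta^{q-2}|u|^2u\cdot\na w
+\int w\Theta^{q-2}u\cdot\big(\mu\Delta u+(\mu+\lambda)\na\dv u-\na P\big)\\
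-\frac{2-q}{2c_v}\int w\Theta^{q-3}|u|^2\big(\kappa\Delta\theta+\bS:\na u-P\dv u\big).
\end{multline*}
The term containing $\bS:\na u$ is nonpositive and can be dropped. We integrate by parts in the terms containing $\Delta u$, $\na\dv u$, $\na P$ and $\Delta\theta$, using
\begin{align*}
|\na(w\Theta^{q-2}u)-w\Theta^{q-2}\na u|&\lesssim w\big(\Theta^{q-5/2}|\na\theta|+\Theta^{q-1}\big),\\
|\na(w\Theta^{q-3}|u|^2)|&\lesssim w\big(\Theta^{q-3}|\na\theta|+\Theta^{q-5/2}|\na u|+\Theta^{q-3/2}\big).
\end{align*}
As $\mu+\lambda>0$, this gives $Y\lesssim B+Z+X+\sqrt{XY}+\sqrt{YZ}$, so $Y\lesssim B+Z+X$. Together with \eqref{Xest}, this proves the lemma.
\end{proof}

For $r\in2^{\mathbb Z}$ and $H>0$, let $U(t,r,H)$ be the union of the dyadic cubes $Q$ of side $r$ with $\theta_Q(t)>H$. Let $V(t,r,H)$ be its volume. The next lemma recovers $\theta$ from its means at the viscous scale. The truncation argument is the one used by Ledoux \cite{Ledoux} for improved Sobolev inequalities.

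\begin{lem}\label{level}
Let $0<\eps\le1/2$ and $H_j=2^j\Lambda$. Let $\ell_j$ be the smallest number in $2^{\mathbb Z}$ with $\ell_j^2H_j\ge\eps^2$. There is an absolute constant $C_2$ such that, at each time,
\[
\int w\Theta^q\le C_2\Big(\Lambda^q\int w+\sum_{j\ge0}H_j^q\,V(t,\ell_j,H_j)+\eps^2\int w\Theta^{q-3}|\na\theta|^2\Big).
\]
\end{lem}

\begin{proof}
Let $Q$ be a dyadic cube of side $\ell_j$ with $\theta_Q\le H_j$. The function $\min\{(\theta-2H_j)_+,2H_j\}$ vanishes on at least half of $Q$. Poincar\'e's inequality gives
\[
H_j^2\,|Q\cap\{\theta>4H_j\}|\le C\ell_j^2\int_{Q\cap\{2H_j<\theta<4H_j\}}|\na\theta|^2 .
\]
Since $\ell_j^2<4\eps^2/H_j\le1/\Lambda$, the weight $w$ varies by a bounded factor on $Q$. Therefore
\[
\int_{\{\theta>4H_j\}}w\le V(t,\ell_j,H_j)+C\eps^2H_j^{-3}\int_{\{2H_j<\theta<4H_j\}}w|\na\theta|^2 .
\]
Multiply by $H_j^q$ and sum over $j$. The sets on the right are disjoint, and $\Theta$ is comparable to $H_j$ on them. On $\{\theta\le4\Lambda\}$ we use $\Theta\le5\Lambda$.
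\end{proof}

\subsection{The extremal scale and the proof of Proposition \ref{key}}

Fix any $\eps\in(0,1/2]$ with $2C_1C_2\eps^2\le1$. In this subsection constants may depend on $\eps$. Call a pair $(r,H)$ \emph{admissible} if
\[
r\in2^{\mathbb Z},\qquad r\le\eps/2,\qquad r^2H\ge\eps^2 .
\]
Then $H\ge4$, so \eqref{basic} gives
\begin{equation}\label{cheb}
V(t,r,H)\lesssim H^{-1},\qquad\text{and hence}\qquad H\lesssim r^{-3}\ \text{ if }V(t,r,H)>0 .
\end{equation}
For $T'<T$ put
\[
N=\sup\big\{r^\sigma H^p\,V(t,r,H):\ 0\le t\le T',\ (r,H)\text{ admissible}\big\}.
\]
This is finite, by \eqref{cheb} and because $\theta$ is bounded on $[0,T']$.

\begin{prop}\label{Nbound}
We have $N\le C$, with $C$ independent of $T'$.
\end{prop}

\begin{proof}
Assume $N>0$. Choose $t_0\le T'$ and an admissible pair $(r,\Lambda)$ such that
\begin{equation}\label{extremal}
N\le2r^\sigma\Lambda^pV_0,\qquad V_0=V(t_0,r,\Lambda).
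\end{equation}
By \eqref{cheb}, $N\lesssim\Lambda^{p-1}\lesssim r^{-3(p-1)}$. It is therefore enough to reach a contradiction when $r$ is smaller than a constant independent of $T'$. We do this in five steps.

\smallskip
\emph{Step 1: Choice of scales.} Let $U=U(t_0,r,\Lambda)$. It consists of $k=V_0/r^3$ cubes. Choose $\eta\in2^{\mathbb Z}$ with $r^\gamma\le\eta<2r^\gamma$, and put
\[
L=\frac r\eta,\qquad \tau_0=\frac r{\Lambda^{1/2}},\qquad \tau=\eta^{4/\delta}\tau_0,
\qquad J_0=[t_0-\tau_0,t_0],\qquad J=[t_0-\tau,t_0].
\]
As $r\to0$, both $\eta$ and $L$ tend to zero and $\Lambda\ge\eps^2r^{-2}$ tends to infinity. By local well-posedness, $\theta\le C$ up to a time $T_0>0$ determined by the data. Since $V_0>0$, for small $r$ we have $t_0>T_0\ge\tau_0$. Thus $J\subset J_0\subset[0,T']$. From \eqref{cheb} and \eqref{exps} we also have
\begin{equation}\label{scales}
\eps\le r\Lambda^{1/2}\lesssim r^{-1/2},\qquad L^\beta\le r^{\beta/2}\le\eta^{4+8/\delta}.
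\end{equation}

\smallskip
\emph{Step 2: Estimate of the energy flux.} Let $w(x)=\exp(-\dist(x,U)/L)$. It satisfies \eqref{weight} once $\eta\le\eps$, and
\begin{equation}\label{w1}
\int w\lesssim kL^3=\eta^{-3}V_0 .
\end{equation}
Let $\Theta$, $H_j$, $\ell_j$ be as in Lemma \ref{level}. Since $\ell_j\le r$, the pairs $(r,H_j)$ and $(\ell_j,H_j)$ are admissible. By \eqref{extremal}, for all $t\le T'$,
\[
V(t,r,H_j)\le2^{1-jp}V_0,\qquad V(t,\ell_j,H_j)\le2^{1-jp}(r/\ell_j)^\sigma V_0 .
\]
The weight varies by a bounded factor on cubes of side $r$. Sorting these cubes by the size of $\theta_Q$, we obtain
\[
\int w\theta\lesssim\Lambda\int w+\sum_{j\ge0}H_jV(t,r,H_j)\lesssim\eta^{-3}\Lambda V_0 .
\]
Since $\Theta^{q-1}\le\Lambda^{q-2}\Theta$ and $\Lambda\tau_0\ge\eps$, it follows that
\begin{equation}\label{w2}
\sup_{J_0}\int w\Theta^{q-1}\lesssim\eta^{-3}\Lambda^q\tau_0V_0 .
\end{equation}
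By \eqref{scales}, $r/\ell_j\lesssim2^{j/2}r^{-1/2}$. Since $\sigma\le p-q$ and $\sigma\le\gamma$,
\begin{equation}\label{w3}
\sum_{j\ge0}H_j^qV(t,\ell_j,H_j)\lesssim r^{-\sigma/2}\Lambda^qV_0\lesssim\eta^{-3}\Lambda^qV_0 .
\end{equation}
Integrate Lemma \ref{level} over $J_0$ and combine it with Lemma \ref{diss}. The gradient term is absorbed because $2C_1C_2\eps^2\le1$. By \eqref{w1}--\eqref{w3},
\begin{equation}\label{G}
\int_{J_0}\!\int w\,\mathcal G\lesssim\eta^{-3}\Lambda^q\tau_0V_0,\qquad
\mathcal G=\Theta^q\Big(1+\frac{|\na u|^2}{\Theta^2}+\frac{|\na\theta|^2}{\Theta^3}\Big).
\end{equation}

The total energy $E=\rho(\frac12|u|^2+c_v\theta)$ satisfies
\[
\pa_tE+\dv\Phi=0,\qquad \Phi=(E+P)u-\bS u-\kappa\na\theta .
\]
By \eqref{H2}, $|\Phi|\lesssim\Theta^{3/2}(1+\Theta^{-1}|\na u|+\Theta^{-3/2}|\na\theta|)$. Hence $|\Phi|^{2q/3}\lesssim\mathcal G$. Let $U^*$ be the union of the concentric cubes $3Q$, where $Q$ runs over the $k$ cubes of $U$. Then $|U^*|\le27V_0$ and $w\ge c$ on $U^*$. H\"older's inequality and \eqref{G} give
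\begin{equation}\label{flux}
\int_J\!\int_{U^*}|\Phi|\lesssim(\tau V_0)^\delta\big(\eta^{-3}\Lambda^q\tau_0V_0\big)^{1-\delta}
\le\eta\,\Lambda^{3/2}\tau_0V_0=\eta\,\Lambda rV_0 .
\end{equation}

\smallskip
\emph{Step 3: Persistence of the hot cubes.} For each cube $Q$ of $U$ take a cutoff $0\le\chi_Q\le1$, equal to $1$ on $Q$ and supported in $3Q$, with $|\na\chi_Q|\lesssim1/r$. The cubes $3Q$ have bounded overlap, so \eqref{flux} gives
\[
\sum_{Q}\ \sup_{t\in J}\Big|\int\chi_Q\big(E(t)-E(t_0)\big)\Big|\lesssim\eta\Lambda V_0=\eta\Lambda r^3k .
\]
For at least $k/2$ cubes the summand is at most $C\eta\Lambda r^3$. Call these cubes \emph{good}. We have $\int\chi_QE(t_0)\ge c_vM^{-1}\Lambda r^3$, and $E\lesssim1+\theta$ by \eqref{H2}. As $\eta$ is small and $\Lambda$ is large,
\begin{equation}\label{persist}
\int_{3Q}\theta(t)\ge c\Lambda r^3\qquad\text{for every good $Q$ and every }t\in J .
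\end{equation}

\smallskip
\emph{Step 4: The elliptic estimate.} Choose a smooth kernel $\varphi\ge0$ of integral one, supported in $B_{5r}$, with $\varphi\ge cr^{-3}$ on $B_{4r}$ and $|\na^j\varphi|\lesssim r^{-3-j}$ for $j\le3$. Choose $0\le\psi\in C_c^\infty(J)$ of integral one, with $|\psi^{(j)}|\lesssim\tau^{-1-j}$ for $j\le2$. Write $\langle f\rangle=\varphi*\int\psi(t)f(t)\,dt$, and set
\[
\vartheta=M^{-1}\langle1+\theta\rangle,\qquad \bA=\langle\rho u\otimes u+(P+1)I\rangle .
\]
By \eqref{H1} and \eqref{H2}, $\vartheta I\le\bA\le2M^3\vartheta I$. By \eqref{persist},
\begin{equation}\label{hot}
\vartheta\ge c\Lambda\quad\text{on every good cube.}
\end{equation}
By \eqref{dd}, $\pa_i\pa_j\bA_{ij}=\langle\pa_t^2\rho\rangle+\nu\Delta\langle\dv u\rangle$.

For a dyadic cube $D$ of side $L$ and center $x_D$, put
\[
\Lambda_D=\int\psi(t)\,\theta_{7D}(t)\,dt ,
\]
and let $n_D$ be the number of good cubes in $D$. Suppose first that $\Lambda_D\le\Lambda$. Let $\bar\rho=\rho(x_D,t_0)$. By \eqref{holder}, $|\rho-\bar\rho|\lesssim L^\beta$ on $7D\times J$. For $x\in B_{2L}(x_D)$ we have $B_{5r}(x)\subset7D$. Integrating by parts twice in time,
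\[
|\langle\pa_t^2\rho\rangle(x)|\lesssim L^\beta\tau^{-2}.
\]
For the viscous term we use
$\bar\rho\dv u=-\pa_t(\rho-\bar\rho)-\dv((\rho-\bar\rho)u)$. By \eqref{H2} and the Cauchy--Schwarz inequality,
$\int\psi\,|u|_{B_{5r}(x)}\,dt\lesssim\eta^{-3/2}\Lambda^{1/2}$. Therefore
\[
|\Delta\langle\dv u\rangle(x)|\lesssim L^\beta r^{-2}\big(\tau^{-1}+\eta^{-3/2}\tau_0^{-1}\big)\lesssim L^\beta\tau^{-2},
\]
where we used $r^{-2}\le(\eps\tau_0)^{-1}$. By \eqref{scales},
\[
L^2\sup_{B_{2L}(x_D)}|\pa_i\pa_j\bA_{ij}|\lesssim L^\beta\eta^{-2-8/\delta}\Lambda\le\eta^2\Lambda .
\]
The mean of $\vartheta$ over $B_{2L}(x_D)$ is at most $C(1+\Lambda_D)$, and $1\le\eps^2L^{-2}\le\eta^2\Lambda$. Since $D\subset B_L(x_D)$, Lemma \ref{RH} and \eqref{hot} yield
\begin{equation}\label{count}
(n_D\eta^3)^{1/p_0}\Lambda\lesssim\Lambda_D+\eta^2\Lambda .
\end{equation}
Now $3/p_0<2$. So if $n_D\ge1$ and $\eta$ is small, the last term is absorbed by the left-hand side, and $\Lambda_D\ge\Lambda_*:=c\eta^{3/p_0}\Lambda$. If instead $\Lambda_D>\Lambda$, we use the trivial bound $n_D\le\eta^{-3}$. In all cases
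\begin{equation}\label{nD}
n_D\lesssim\eta^{-3}\min\big\{1,(\Lambda_D/\Lambda)^{p_0}\big\},\qquad n_D=0\ \text{ if }\Lambda_D<\Lambda_* .
\end{equation}

\smallskip
\emph{Step 5: Comparison with the scale $L$.} Using $3/p_0<2$ again, for small $r$ we have
\[
L^2\Lambda_*/2\ge c\eta^{3/p_0-2}\eps^2\ge\eps^2 .
\]
Thus $(L,H')$ is admissible for every $H'\ge\Lambda_*/2$. Let $H\ge\Lambda_*$. Summing over the dyadic cubes $D'$ of side $L$, we have for $t\in J$
\[
L^3\sum_{D'}\big(\theta_{D'}(t)-H/2\big)_+=\int_{H/2}^\infty V(t,L,H')\,dH'\lesssim NL^{-\sigma}H^{1-p}.
\]
If $\Lambda_D\ge H$, then one of the $7^3$ cubes $D'\subset7D$ satisfies $\int\psi\,(\theta_{D'}-H/2)_+\,dt\ge H/2$. Consequently
\[
\#\{D:\Lambda_D\ge H\}\lesssim NL^{-3-\sigma}H^{-p}\qquad\text{for }H\ge\Lambda_* .
\]
We now sum \eqref{nD} over dyadic ranges of $\Lambda_D$. The series is geometric, because $p<p_0$. Using $L=r/\eta$ and then \eqref{extremal}, we find
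\[
\frac k2\le\sum_Dn_D\lesssim\eta^{-3}NL^{-3-\sigma}\Lambda^{-p}
=\eta^\sigma Nr^{-3-\sigma}\Lambda^{-p}\le2\eta^\sigma k .
\]
Since $\eta<2r^\gamma$, this is impossible for small $r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Suppose that a dyadic cube $Q$ of side $r\le\eps/2$ satisfies $\theta_Q(t)>\eps^2r^{-2}$ at some time $t<T$. Then $V(t,r,\eps^2r^{-2})\ge r^3$, and Proposition \ref{Nbound} gives
$r^{3+\sigma-2p}\le C$. Since $\sigma\le p-q<2p-3$, this bounds $r$ from below. Hence there is $r_\eps>0$ such that $\int_Q\theta(t)\le\eps^2r$ for all $t<T$ and all dyadic cubes of side $r\le r_\eps$. As $\eps$ can be taken arbitrarily small, the assertion for $\theta$ follows. The assertion for $u$ then follows from \eqref{H2}.
\end{proof}

\section{Uniform-in-time bounds and global dynamics}

Proposition \ref{key} provides smallness in a critical norm at small scales. We now use it to close the energy estimates. The identities below are standard. They use Hoff's effective flux \cite{Hoff} and the total energy equation, as in \cite{SWZ,WZ,HL,HHW}.

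\subsection{Interpolation inequalities}
Put
\[
h=\theta-1,\qquad F=\nu\dv u-(P-1),\qquad \omega=\curl u,\qquad
\cD=\|\sqrt\rho\,\dot u\|_2^2+\|\na\theta\|_2^2 .
\]
The momentum equation reads
\begin{equation}\label{eff}
\rho\dot u=\na F-\mu\curl\omega .
\end{equation}
Elliptic estimates, together with the bound on $\rho-1$ in $L^2\cap L^\infty$, give
\begin{equation}\label{ell}
\begin{gathered}
\|\na F\|_2+\|\na\omega\|_2\lesssim\|\sqrt\rho\,\dot u\|_2,\\
\|\na u\|_m\lesssim1+\|F\|_m+\|\omega\|_m+\|h\|_m\qquad(2\le m\le6).
\end{gathered}
\end{equation}

\begin{lem}\label{interp}
Let $\cN=\int|u|^2(1+\theta^2+|\na u|^2)\,dx$. For every $\eps>0$ there is $C_\eps$ such that
\[
\cN+\|h\|_2^2+\|\na u\|_2^2+\|u\|_4^4\le\eps\,\cD+C_\eps\qquad\text{on }[0,T).
\]
\end{lem}

\begin{proof}
Let $\dot\Delta_j$ be the Littlewood--Paley projections and let $f$ be one of $h,F,\omega$. The kernels of $\dot\Delta_j$ decay rapidly at scale $2^{-j}$. So Proposition \ref{key} shows that
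\[
2^{-2j}\big(\|\dot\Delta_j\theta\|_\infty+\|\dot\Delta_jP\|_\infty+\|\dot\Delta_j\na u\|_\infty\big)\to0\qquad\text{as }j\to\infty,
\]
uniformly in time. Write $f=f^\sharp+f^\flat$ with $f^\sharp=\sum_{j\ge j_0}\dot\Delta_jf$. The improved Sobolev inequality \cite{Ledoux} states that
\[
\|g\|_3^3\le C\|g\|_{\dot B^{-2}_{\infty,\infty}}\|\na g\|_2^2\qquad\text{for }g\in H^1 .
\]
For $j_0$ large, depending on $\eps$, we obtain
$\|f^\sharp\|_3^3+\|f^\sharp\|_2^2\le\eps\|\na f\|_2^2$.
By \eqref{basic}, $u$ is bounded in $L^2$, and $h$ and $P-1$ are bounded in $L^1+L^2$. Hence $f^\flat$ is bounded by $C_\eps$ in $L^2\cap L^3$. With \eqref{ell} this gives
\[
\|h\|_3^3+\|\na u\|_3^3+\|h\|_2^2+\|\na u\|_2^2\le C\eps\,\cD+C_\eps .
\]
Finally, \eqref{H2} and \eqref{basic} give
\[
\cN\lesssim1+\int(1+|h|)(h^2+|\na u|^2),\qquad \|u\|_4^4\lesssim1+\|h\|_2^2 .
\]
The lemma follows after renaming $\eps$.
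\end{proof}

\subsection{Energy estimates}

\begin{prop}\label{first}
For all $t<T$,
\[
\|h(t)\|_2+\|\na u(t)\|_2+\int_{(t-1)_+}^t\cD\,ds\le C .
\]
\end{prop}

\begin{proof}
\emph{Step 1: Estimate of the total energy.} Let $e=c_vh+\frac12|u|^2$. Then
\[
\rho\dot e=\dv\Psi,\qquad \Psi=\kappa\na\theta+\bS u-Pu .
\]
Multiplying by $e$ and using Young's inequality,
\begin{equation}\label{e1}
\frac d{dt}\int\rho e^2+c\|\na\theta\|_2^2\le C\cN .
\end{equation}

\emph{Step 2: Estimate of $F$ and $\omega$.} Multiply \eqref{eff} by $\pa_tu=\dot u-u\cdot\na u$, and use $\nu\dv\pa_tu=\pa_tF+\pa_tP$. This gives
\[
\frac12\frac d{dt}\Big(\frac1\nu\|F\|_2^2+\mu\|\omega\|_2^2\Big)+\int\rho|\dot u|^2
=\int\rho\dot u\cdot(u\cdot\na u)-\frac1\nu\int F\,\pa_tP .
\]
We have $\pa_tP=-\dv(Pu)+c_v^{-1}(\dv\Psi-\rho u\cdot\dot u)$. Hence
\[
\Big|\int F\,\pa_tP\Big|\lesssim\int|\na F|\big(P|u|+|\Psi|\big)+\int|F||u||\dot u| .
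\]
By \eqref{ell} and Young's inequality,
\begin{equation}\label{e2}
\frac d{dt}\Big(\frac1\nu\|F\|_2^2+\mu\|\omega\|_2^2\Big)+\|\sqrt\rho\,\dot u\|_2^2\le C\|\na\theta\|_2^2+C\cN .
\end{equation}

\emph{Step 3: Closing the estimate.} For a large constant $A$ let
\[
X=A\int\rho e^2+\frac1\nu\|F\|_2^2+\mu\|\omega\|_2^2 .
\]
Then $X'+c\cD\le C\cN$ by \eqref{e1} and \eqref{e2}. Also $X\lesssim1+\|h\|_2^2+\|\na u\|_2^2+\|u\|_4^4$. Lemma \ref{interp} with small $\eps$ gives
\[
X'+X+c\cD\le C .
\]
This bounds $X$, and the integral of $\cD$ over unit intervals. Where $\theta>2$ we have $e\ge c_vh>0$, so \eqref{basic} gives $\|h\|_2^2\lesssim1+X$. The bound on $\na u$ follows from \eqref{ell}.
\end{proof}

\begin{prop}\label{second}
For all $t<T$, we have $\cD(t)+\|u(t)\|_\infty+\|\theta(t)\|_\infty\le C$.
\end{prop}

\begin{proof}
By \eqref{ell}, Proposition \ref{first} and interpolation,
\begin{equation}\label{l4}
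\|h\|_6+\|\na u\|_6\lesssim1+\cD^{1/2},\qquad
\int\big(h^4+|\na u|^4+\theta^2|\na u|^2\big)\lesssim1+\cD^{3/2}.
\end{equation}

\emph{Step 1: Estimate of $\dot u$.} Apply $\pa_t+\dv(u\,\cdot)$ to each component of the momentum equation and test with $\dot u$, as in \cite{Hoff}. The pressure contributes $\int(\rho\dot\theta\dv\dot u-P\,\na u^T:\na\dot u)$. The viscous terms contribute $-\mu\|\na\dot u\|_2^2-(\mu+\lambda)\|\dv\dot u\|_2^2$, up to an error bounded by $C\int|\na u|^2|\na\dot u|$. By \eqref{l4},
\begin{equation}\label{e3}
\frac d{dt}\|\sqrt\rho\,\dot u\|_2^2+c\|\na\dot u\|_2^2\lesssim\|\sqrt\rho\,\dot\theta\|_2^2+1+\cD^{3/2}.
\end{equation}

\emph{Step 2: Estimate of $\na\theta$.} Let $Y=\int(\frac\kappa2|\na\theta|^2-h\,\bS:\na u)$. Test the temperature equation with $\dot\theta$. The material derivative of $\bS:\na u$ is bounded by $C(|\na u||\na\dot u|+|\na u|^3)$, so
\[
Y'+c_v\|\sqrt\rho\,\dot\theta\|_2^2\lesssim
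\int\Big(|\na u||\na\theta|^2+\theta|\na u||\dot\theta|+|h||\na u||\na\dot u|+|h||\na u|^3\Big).
\]
The first term on the right is at most $C\|\na u\|_2\|\na\theta\|_2^{1/2}\|\Delta\theta\|_2^{3/2}$. The temperature equation and \eqref{l4} give $\|\Delta\theta\|_2^2\lesssim\|\sqrt\rho\,\dot\theta\|_2^2+1+\cD^{3/2}$. Hence, for every $\eps>0$,
\begin{equation}\label{e4}
Y'+\frac{c_v}2\|\sqrt\rho\,\dot\theta\|_2^2\le\eps\|\na\dot u\|_2^2+C_\eps(1+\cD^{3/2}).
\end{equation}
Moreover $|\int h\,\bS:\na u|\lesssim\|h\|_2\|\na u\|_4^2\lesssim1+\cD^{3/4}$. Take $A$ large, then $\eps$ small and $A'$ large. The function $W=\|\sqrt\rho\,\dot u\|_2^2+AY+A'$ is comparable to $1+\cD$, and \eqref{e3} and \eqref{e4} give $W'\le CW^{3/2}\le CW^2$.

By Proposition \ref{first}, the integral of $W$ over $[(t-1)_+,t]$ is bounded. So this interval contains a time $t'$ with $W(t')\le C$; if $t\le1$ we take $t'=0$. Gronwall's inequality on $[t',t]$ gives $W(t)\le C$.

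\emph{Step 3: Pointwise bounds.} Now $\|u\|_\infty\lesssim\|u\|_2+\|\na u\|_6\le C$. The temperature equation can be written
\[
\pa_th-\frac{\kappa}{c_v\rho}\Delta h=g,\qquad
g=-u\cdot\na\theta+\frac{\bS:\na u-P\dv u}{c_v\rho},
\]
and $\|g\|_2\le C$ by \eqref{l4}. By \eqref{H1} and \eqref{holder}, the coefficient is uniformly positive and H\"older continuous in $(x,t)$. The fundamental solution therefore has a Gaussian upper bound on unit time intervals \cite[Chapter 1]{Fr}. For $t\ge1$ we get
\[
\|h(t)\|_\infty\lesssim\|h(t-1)\|_2+\int_{t-1}^t(t-s)^{-3/4}\|g(s)\|_2\,ds\le C .
\]
For $t<1$ we start from $t=0$ and use $\|h(0)\|_\infty$ instead.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Part (2) follows from \eqref{basic} and Propositions \ref{first} and \ref{second}. If $T<\infty$, then $\rho$ and $\theta$ are bounded on $[0,T)$, so \eqref{fwz} holds with $s=m=\infty$. By \cite{FWZ} the solution continues past $T$ as a strong solution, and such solutions retain the Sobolev regularity of their data. This proves part (1).
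\end{proof}

\begin{proof}[Proof of Corollary \ref{decay}]
By Theorem \ref{main}, the solution is global and its temperature is uniformly bounded. Theorem 1.1 of \cite{HHW} concerns the case $c_v=\kappa=1$, $\mu>\lambda/2$. It applies to global smooth solutions with $(\rho_0-1,u_0)\in L^1\cap H^2$, $\theta_0-1\in L^1\cap H^1$ and $\rho_0,\theta_0$ bounded away from zero. It states that uniform bounds on $\|\rho\|_{C^\alpha}$ and $\|\theta\|_\infty$ imply a uniform positive lower bound on $\theta$ and the estimate \eqref{rate}. All of these hypotheses are now verified.
\end{proof}

\begin{thebibliography}{99}

\bibitem{FS} E. B. Fabes and D. W. Stroock, \emph{The $L^p$-integrability of Green's functions and fundamental solutions for elliptic and parabolic equations}, Duke Math. J. 51 (1984).

\bibitem{FWZ} E. Feireisl, H. Wen and C. Zhu, \emph{On Nash's conjecture for models of viscous, compressible, and heat conducting fluids}, Math. Ann. (2024).

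\bibitem{Fr} A. Friedman, \emph{Partial Differential Equations of Parabolic Type}, Prentice-Hall, 1964.

\bibitem{GH} Y. Gu and X. Huang, \emph{Implosion for the three-dimensional full compressible Navier--Stokes equations}, arXiv:2612.07259.

\bibitem{HHW} L. He, J. Huang and C. Wang, \emph{Stability of large solutions for full compressible Navier--Stokes equations in the whole spaces}, arXiv:2001.00834.

\bibitem{Hoff} D. Hoff, \emph{Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data}, J. Differential Equations 120 (1995).

\bibitem{HL} X. Huang and J. Li, \emph{Serrin-type blowup criterion for viscous, compressible, and heat conducting Navier--Stokes and magnetohydrodynamic flows}, Comm. Math. Phys. 324 (2013).

\bibitem{Ledoux} M. Ledoux, \emph{On improved Sobolev embedding theorems}, Math. Res. Lett. 10 (2003).

\bibitem{MN} A. Matsumura and T. Nishida, \emph{The initial value problem for the equations of motion of viscous and heat-conductive gases}, J. Math. Kyoto Univ. 20 (1980).

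\bibitem{MRRS} F. Merle, P. Rapha\"el, I. Rodnianski and J. Szeftel, \emph{On the implosion of a compressible fluid I, II}, Ann. of Math. 196 (2022).

\bibitem{Nash} J. Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. 80 (1958).

\bibitem{SS} G. Seregin and V. \v Sver\'ak, \emph{Navier--Stokes equations with lower bounds on the pressure}, Arch. Ration. Mech. Anal. 163 (2002).

\bibitem{Serre} D. Serre, \emph{Divergence-free positive symmetric tensors and fluid dynamics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018).

\bibitem{SWZ} Y. Sun, C. Wang and Z. Zhang, \emph{A Beale--Kato--Majda criterion for three dimensional compressible viscous heat-conductive flows}, Arch. Ration. Mech. Anal. 201 (2011).

\bibitem{WZ} H. Wen and C. Zhu, \emph{Blow-up criterions of strong solutions to 3D compressible Navier--Stokes equations with vacuum}, Adv. Math. 248 (2013); arXiv:1111.2657.

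\end{thebibliography}

\end{document}
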